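\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\rr}{\mathfrak r}
\newcommand{\FF}{\mathcal F}
\newcommand{\Zl}{Z^{\mathrm{left}}}
\newcommand{\Hl}{H^{\mathrm{left}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cadre}[1]{\begin{center}\fbox{\parbox{0.85\textwidth}{\itshape #1}}\end{center}}

\title{Calogero-Moser cells at a smooth point: a dimension count}
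\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of Bonnaf\'e and Rouquier on the cells
attached to a smooth point of a Calogero-Moser space.

A complex reflection group $W\subset\mathrm{GL}(V)$ and a parameter $c$ determine a
Calogero-Moser space $\mathcal Z_c$, which is finite over $V/W\times V^*/W$ and carries an
action of $\CC^\times$ \cite{EG}. Each fixed point determines a family of irreducible
characters of $W$ \cite{Go} and a two-sided cell $\Gamma\subset W$ \cite{BR1}. The set
$\Gamma$ is a union of left cells, and each left cell has a cellular character. Gordon showed
that the family of a smooth fixed point consists of a single character $\chi$
\cite[Theorem~5.6]{Go}. The main theorem of \cite{BR1} (Theorem~14.4.1 there; see also
\cite{BR2}) says that $\Gamma$ then consists of $\chi(1)$ Galois-conjugate left cells, each
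with $\chi(1)$ elements and with cellular character $\chi$.

The proof in \cite{BR1} starts from Gordon's theorem, which rests on the fact that the
Cherednik algebra is Azumaya over the smooth locus. It then uses the theorem of
Bia{\l}ynicki-Birula \cite{BB}, and Serre's results on the vanishing of Tor and on the lower
bound for intersection multiplicities \cite{Se}. A second route is provided by Bellamy
\cite[\S\S3--4]{Be}. By lifting projective covers from the restricted Cherednik algebra, he
shows that the spherical Verma module of the character of minimal $b$-invariant in a family
is cyclic over the centre. In the smooth case, he shows that its support is an affine space
by using the symplectic form. This route also needs Gordon's theorem, to rule out other
constituents.

Here Gordon's theorem and the theorem of Bonnaf\'e and Rouquier follow together from one
count. Let $d$ and $d'$ be the degrees of the attracting and repelling sets of the smooth
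point over $V/W$ and $V^*/W$. Let $B$ be the local ring at that point of the fibre over
$(0,0)$, and let $\sum m_\psi\psi$ be the cellular character. Then
\[
\dim B=d^2\sum_\psi m_\psi^2,\qquad \dim B\geqslant d'^{\,2},\qquad \dim B\leqslant dd',
\]
so the cellular character has norm $1$. The last inequality comes from a property of all
finite-dimensional commutative graded algebras, whose proof takes a few lines. The argument
needs no Azumaya property, intersection theory, projective covers, $b$-invariants or
symplectic form.

\medskip
\noindent\textsc{Comment.} Several ingredients are borrowed, although all are proved below.
The filtration by Verma modules, the description of cells by central characters, and the idea
of bounding the left and right sides against each other come from \cite{BR1}. Counting
tangent weights to obtain a polynomial ring is Bellamy's argument \cite[\S4]{Be}; we replace
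his use of the symplectic form by a count of Krull dimensions. Bellamy and Thiel obtained a
tensor decomposition of $B$ using Gordon's theorem \cite[Theorem~8.14]{BT}. The observation
made here is that the corresponding inequality holds a priori and suffices.

\medskip
\noindent\textsc{Summary.} Section~\ref{s:def} contains the definitions and the four
classical results that we quote. Section~\ref{s:ineq} proves the inequality.
Sections~\ref{s:verma} and~\ref{s:cells} establish the general facts that we need on Verma
modules and cells. The theorem is stated and proved in Section~\ref{s:smooth}.

\section{Cherednik algebra and cells}\label{s:def}

\cadre{\textbf{\upshape Notation.} Throughout, $V$ is a complex vector space of dimension
$n$, the finite group $W\subset\mathrm{GL}(V)$ is generated by its reflections, and $c$ lies
in the space $\mathcal C$ of conjugation-invariant functions on the reflections. We put
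$S=\CC[V]^W$, $S'=\CC[V^*]^W$, $K=\Frac(S)$ and $e=|W|^{-1}\sum_{w\in W}w$.}

\subsection{The algebra and its centre}
Let $H$ be the quotient of $\mathrm T(V\oplus V^*)\rtimes W$ by the relations
\[
[x,x']=[y,y']=0,\qquad [y,x]=\sum_s c_s\,\langle s(y)-y,x\rangle\,s
\qquad(x,x'\in V^*,\ y,y'\in V),
\]
where $s$ runs over the reflections. It is $\mathbb Z$-graded, with $V^*$, $W$ and $V$ in
degrees $1$, $0$ and $-1$. Let $Z$ be its centre, so that $\mathcal Z_c=\Spec Z$. We use the
following results.

\begin{itemize}
\item[(R1)] (Shephard-Todd, Chevalley; see \cite[Theorem~4.1]{Br}.) The algebra $S$ is a
graded polynomial algebra in $n$ variables, and $\CC[V]\simeq S\otimes\CC W$ as an
$S[W]$-module. The same holds for $S'$ and $\CC[V^*]$.

\item[(R2)] (Etingof-Ginzburg \cite[Theorems~1.3 and~3.1, Proposition~4.15]{EG}; see also
\cite[Proposition~3.6]{Go}.) Multiplication identifies both
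$\CC[V]\otimes\CC W\otimes\CC[V^*]$ and $\CC[V^*]\otimes\CC W\otimes\CC[V]$ with $H$. The
centre $Z$ contains $S\otimes S'$, and $z\mapsto ze$ is an isomorphism $Z\to eHe$. In
particular, $Z$ is finite over $S\otimes S'$.

\item[(R3)] (See \cite[\S3]{St}.) A positively graded polynomial algebra which is finite over
a graded polynomial subalgebra is free over it.

\item[(R4)] (\cite[Chapter~V, \S2, no.~2, Theorem~2 and its corollary]{Bo}.) Let a finite
group $G_1$ act on a commutative ring $R$. Two primes of $R$ with the same intersection with
$R^{G_1}$ are conjugate under $G_1$. Two homomorphisms from $R$ to a field which agree on
$R^{G_1}$ differ by an element of $G_1$.
\end{itemize}

We put
\[
\Hl=H/S'_{<0}H,\qquad \Zl=Z/S'_{<0}Z\simeq e\Hl e,\qquad \bar Z=\Zl/S_{>0}\Zl .
\]
A \emph{fixed point} is a maximal ideal of $Z$ containing $S_{>0}$ and $S'_{<0}$. The fixed
points index the local factors of the finite-dimensional algebra $\bar Z$.

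For $\psi\in\Irr(W)$, let $E_\psi$ be a module affording $\psi$, on which $V$ acts by zero.
The \emph{Verma module} is
\[
\Delta(\psi)=H\otimes_{\CC[V^*]\rtimes W}E_\psi=\CC[V]\otimes E_\psi .
\]
It is a graded $\Hl$-module. By (R1), \emph{$e\Delta(\psi)$ is free of rank $\psi(1)$ over
$S$.} The \emph{family} of a fixed point $\mm$ is the set of those $\psi$ for which the baby
Verma module $\Delta(\psi)/S_{>0}\Delta(\psi)$ is supported at $\mm$.

\subsection{Cells}
We recall the definitions of \cite[Chapters~5, 6, 11 and~12]{BR1}. Treating $c$ as a variable
gives an integrally closed domain $\mathbf Z$, free of rank $|W|$ over
$\mathbf P=\CC[\mathcal C]\otimes S\otimes S'$, which specializes to $Z$ at $c$. Let $R$ be
the integral closure of $\mathbf P$ in a Galois closure of
$\Frac(\mathbf Z)/\Frac(\mathbf P)$. Let $G$ be the Galois group and $G_1$ the subgroup with
$R^{G_1}=\mathbf Z$. In \cite{BR1}, $W$ is embedded in $G$ as a set of representatives for
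$G/G_1$, so that $G$ acts on the set $W$. The choice of embedding plays no role here.

Fix primes $\rr\subset\bar\rr$ of $R$ lying over the ideals of $\{c\}\times V/W\times\{0\}$
and of $(c,0,0)$. The \emph{left cells} and the \emph{two-sided cells} are the orbits in $W$
of the inertia groups of $\rr$ and of $\bar\rr$. Let $D$ be the stabilizer of $\rr$ in $G$.
Let $k=\Frac(R/\rr)$, an extension of $K$. For an $S$-module $X$, we write $KX=K\otimes_SX$
and $kX=k\otimes_SX$.

For $w\in W$, reducing $z\mapsto w(z)$ modulo $\rr$ and $\bar\rr$ gives homomorphisms
\[
\omega_w:Z\to k,\qquad \bar\omega_w:Z\to\CC,\qquad\text{with}\quad
\Ker\omega_w\subset\Ker\bar\omega_w .
\]
They factor through $\Zl$ and $\bar Z$ respectively. The two-sided cell of $w$ is
\emph{attached} to the fixed point $\Ker\bar\omega_w$. The map $\omega_w$ depends only on the
left cell $C$ of $w$, and we denote it by $\omega_C$. Let $\mathcal L(C)$ be the simple
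$k\Hl$-module on which $Z$ acts through $\omega_C$ (see Lemma~\ref{l:cells}(c)). The
\emph{degree} and the \emph{cellular character} of $C$ are
\[
\deg(C)=[\Frac(\omega_C(Z)):K],\qquad [C]=\sum_{\psi\in\Irr(W)}\mult_{C,\psi}\cdot\psi,
\]
where $\mult_{C,\psi}$ is the multiplicity of $\mathcal L(C)$ as a composition factor of
$k\Delta(\psi)$.

\section{An inequality for graded algebras}\label{s:ineq}

\begin{lem}\label{l:ineq}
Let $B$ be a finite-dimensional commutative $\mathbb Z$-graded algebra over a field. Put
$B^+=B/BB_{<0}$ and $B^-=B/BB_{>0}$. Then
\[
\dim B\leqslant\dim B^+\cdot\dim B^- .
\]
\end{lem}

\begin{proof}
The ideals $J_i=BB_{\geqslant i}$, for $i\geqslant0$, decrease from $J_0=B$ to $0$.
Multiplication gives a surjection $B_i\otimes B\to J_i/J_{i+1}$. It kills
$B_i\otimes BB_{>0}$, because $B_iB_{>0}\subset B_{>i}$. It kills $(BB_{<0})_i\otimes B$,
because $(BB_{<0})_i=\sum_{j>0}B_{i+j}B_{-j}\subset J_{i+1}$. Hence
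$\dim J_i/J_{i+1}\leqslant\dim B^+_i\cdot\dim B^-$. Now sum over $i$.
\end{proof}

\section{Verma modules and fixed points}\label{s:verma}

The module $\Delta(\psi)$ lives in degrees $\geqslant0$, and its component of degree $0$ is
$E_\psi$. So $Z_{<0}$ kills $E_\psi$, and $Z_0$ acts on $E_\psi$ by scalars, by Schur's
lemma. As $E_\psi$ generates $\Delta(\psi)$, both statements hold on all of $\Delta(\psi)$.
Thus $Z$ acts on $\Delta(\psi)/\Delta(\psi)_{>0}$ through a character. Its kernel $\mm_\psi$
contains $Z_i$ for all $i\neq0$, so it is a homogeneous fixed point. Moreover, the ideal
\[
\ag_\psi=Z\cdot(\mm_\psi)_{\leqslant0}
\]
annihilates $\Delta(\psi)$.

\begin{lem}\label{l:support}
The algebra $Z/\ag_\psi$ is $\mathbb N$-graded, with $\CC$ in degree $0$. It contains $S$ and
is finite over $S$. The only fixed point containing $\ag_\psi$ is $\mm_\psi$, so $\psi$
belongs to the family of $\mm_\psi$ and to no other.
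\end{lem}

\begin{proof}
The first assertion is clear. The algebra $S$ embeds in $Z/\ag_\psi$ because it acts
faithfully on $\Delta(\psi)$, and finiteness follows from $S'_{<0}\subset\ag_\psi$. The
quotient of $Z/\ag_\psi$ by the ideal generated by $S_{>0}$ is then finite-dimensional. Its
elements of positive degree are nilpotent, so it is local.
\end{proof}

\begin{lem}\label{l:filt}
The $Z$-module $\Zl$ has a finite filtration whose quotients are the $e\Delta(\psi)$, each
occurring $\psi(1)$ times.
\end{lem}

\begin{proof}
Let $N=\CC[V^*]/S'_{<0}\CC[V^*]$, so that $\Hl e=H\otimes_{\CC[V^*]\rtimes W}N$. By (R1), $N$
is the regular representation of $W$, and $V$ acts nilpotently on it. So its composition
factors are the $E_\psi$, each occurring $\psi(1)$ times. Apply the functor
$eH\otimes_{\CC[V^*]\rtimes W}-$, which is exact by (R2).
\end{proof}

The quotients of this filtration are free over $S$, so it survives any base change over $S$.
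Reducing it modulo $S_{>0}$ and using Lemma~\ref{l:support}, we get:

\begin{coro}\label{c:dim}
Let $\mm$ be a fixed point, $\FF$ its family, and $B$ the local factor of $\bar Z$ at $\mm$.
Then
\[
\dim B=\sum_{\psi\in\FF}\psi(1)^2 .
\]
In particular $\FF\neq\varnothing$. Hence $\mm$ is homogeneous, and $B$, which equals
$\bar Z/\mm^j\bar Z$ for large $j$, is graded.
\end{coro}

\begin{rema}[Symmetry]\label{r:sym}
This section uses only (R1) and (R2). It therefore remains valid when we exchange $V$ with
$V^*$ and reverse the grading. This exchange leaves $\bar Z$, the fixed points and the local
factors unchanged. We shall not need to know its effect on families.
\end{rema}

\section{Cells and central characters}\label{s:cells}

\begin{lem}\label{l:cells}
\leavevmode
\begin{itemize}
\item[(a)] The fibres of the maps $w\mapsto\omega_w$, $w\mapsto\bar\omega_w$ and
$w\mapsto\Ker\omega_w$ are respectively the left cells, the two-sided cells and the
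$D$-orbits.
\item[(b)] Counted with multiplicity, the composition factors of the regular modules $k\Zl$
and $\bar Z$ are $(\omega_w)_{w\in W}$ and $(\bar\omega_w)_{w\in W}$.
\item[(c)] For each left cell $C$, the module $\mathcal L(C)$ exists and is unique, and
$\mult_{C,\psi}$ is the multiplicity of $\omega_C$ in $ke\Delta(\psi)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each map is constant on the orbits in question. Let $\pi:R\to k$ be the reduction map. If
$\omega_w=\omega_{w'}$, then (R4) gives $h\in G_1$ with $\pi wh=\pi w'$. So $whw'^{-1}$ lies
in the inertia group of $\rr$, and it sends $w'G_1$ to $wG_1$. The same argument applies to
$\bar\rr$. If $\Ker\omega_w=\Ker\omega_{w'}$, then (R4) gives $h\in G_1$ with
$w^{-1}(\rr)=hw'^{-1}(\rr)$, so $whw'^{-1}\in D$.

(b) The trace of $z\in\mathbf Z$ on the free $\mathbf P$-module $\mathbf Z$ is
$\sum_{w\in W}w(z)$. Reduce this identity modulo $\rr$ and modulo $\bar\rr$. In characteristic
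zero, traces determine composition factors.

(c) Since $K\otimes_S\CC[V]=\CC(V)$, the algebra $k\Hl$ receives a unital homomorphism from
$\CC(V)\rtimes W\simeq\End_K(\CC(V))$. This ring is simple, so $e$ generates the unit ideal of
$k\Hl$. Therefore $X\mapsto eX$ is an equivalence from $k\Hl$-modules to $k\Zl$-modules,
compatible with the action of $Z$. It matches $\mathcal L(C)$ with $\omega_C$ and
$k\Delta(\psi)$ with $ke\Delta(\psi)$.
\end{proof}

Combining this with Lemma~\ref{l:filt} and Corollary~\ref{c:dim}, we get:

\begin{coro}\label{c:card}
Each fixed point has exactly one two-sided cell $\Gamma$ attached to it, and
$|\Gamma|=\sum_{\psi\in\FF}\psi(1)^2$, where $\FF$ is its family. Every left cell $C$
satisfies $|C|=\sum_\psi\mult_{C,\psi}\cdot\psi(1)$.
\end{coro}

\section{The smooth case}\label{s:smooth}

\cadre{\textbf{\upshape Hypothesis and notation.} From now on, $\mm$ is a fixed point at
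which $\mathcal Z_c$ is \textbf{smooth}. We write $\FF$ for its family, $\Gamma$ for its
two-sided cell, and $B$ for the local factor of $\bar Z$ at $\mm$.}

\begin{theo}[Gordon, Bonnaf\'e-Rouquier]\label{t:main}
The family $\FF$ has a single element $\chi$. For every left cell $C\subset\Gamma$, we have:
\begin{itemize}
\item[(a)] $|\Gamma|=\chi(1)^2$.
\item[(b)] $\bigcup_{g\in D}g(C)=\Gamma$.
\item[(c)] $|C|=\chi(1)$.
\item[(d)] $[C]=\chi$.
\item[(e)] $\deg(C)=\chi(1)$.
\end{itemize}
\end{theo}

\begin{proof}
Put $A=Z/Z\mm_{\leqslant0}$ and $A'=Z/Z\mm_{\geqslant0}$. Then $A=Z/\ag_\psi$ for every
$\psi\in\FF$, and the symmetry of Remark~\ref{r:sym} exchanges $A$ and $A'$.

\medskip
\emph{Step 1: $A$ and $A'$ are polynomial algebras.}
The space $T=\mm/\mm^2$ is graded. Smoothness gives $\dim T\leqslant2n$, because $Z$ is finite
over $S\otimes S'$. Since $A_{>0}/(A_{>0})^2$ is a quotient of $T_{>0}$, the algebra $A$ is
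generated by $\dim T_{>0}$ homogeneous elements of positive degree. By Lemma~\ref{l:support},
its Krull dimension is $n$. So $\dim T_{>0}\geqslant n$, and by symmetry
$\dim T_{<0}\geqslant n$. It follows that
\[
\dim T_{>0}=\dim T_{<0}=n\qquad\text{and}\qquad T_0=0 .
\]
Thus $A$ and $A'$ each have $n$ generators and Krull dimension $n$, so they are polynomial
algebras.

\medskip
\emph{Step 2: the count.}
By (R3), $A$ is free over $S$ and $A'$ is free over $S'$. Their ranks are
\[
d=\dim A/S_{>0}A\qquad\text{and}\qquad d'=\dim A'/S'_{<0}A' .
\]
As $A$ is a domain, $KA$ is a field of degree $d$ over $K$. For $\psi\in\FF$, let
$m_\psi\geqslant1$ be the dimension of $Ke\Delta(\psi)$ over this field. Then
$\psi(1)=m_\psi d$. Corollary~\ref{c:dim} and its symmetric version give
\[
\dim B=d^2\sum_{\psi\in\FF}m_\psi^2\qquad\text{and}\qquad\dim B\geqslant d'^{\,2}.
\tag{$\clubsuit$}
\]

Since $T_0=0$, the nilpotent ideal $\mm B$ is spanned by non-empty products of homogeneous
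elements of non-zero degree. If such a product has degree $\leqslant0$, one of its factors has
negative degree. So $\mm_{\leqslant0}$ maps into $BB_{<0}$, and $B^+$ is a quotient of
$A/S_{>0}A$. Likewise $B^-$ is a quotient of $A'/S'_{<0}A'$. Lemma~\ref{l:ineq} now gives
\[
\dim B\leqslant dd'. \tag{$\diamondsuit$}
\]

From $(\clubsuit)$ and $(\diamondsuit)$ we get first $d'\leqslant d$, and then
$\sum_{\psi\in\FF}m_\psi^2\leqslant1$. Hence
\[
\FF=\{\chi\},\qquad d=\chi(1),\qquad Ke\Delta(\chi)\simeq KA. \tag{$\heartsuit$}
\]

\medskip
\emph{Step 3: the cells.}
Assertion (a) follows from Corollary~\ref{c:card}.

Let $C\subset\Gamma$ be any left cell. By Corollary~\ref{c:card}, there is some $\psi$ with
$\mult_{C,\psi}\neq0$. For any such $\psi$, we have
$\ag_\psi\subset\Ker\omega_C\subset\mm$, so $\psi=\chi$ by Lemma~\ref{l:support}. Next,
$ke\Delta(\chi)\simeq k\otimes_KKA$ by $(\heartsuit)$. This algebra is a product of fields,
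since $KA/K$ is separable, so it is multiplicity-free as a module. Therefore
$\mult_{C,\chi}=1$. This proves (d), and (c) follows from Corollary~\ref{c:card}.

We have just seen that $\omega_C$ factors through $A$. Being $S$-linear, it extends to a
$K$-embedding of the field $KA$ into $k$. So $\deg(C)=d=\chi(1)$, which is (e), and
$\Ker\omega_C=\ag_\chi$.

Thus $\Ker\omega_w=\ag_\chi$ for all $w\in\Gamma$. Conversely, if $\Ker\omega_w=\ag_\chi$,
then $\Ker\bar\omega_w=\mm$ by Lemma~\ref{l:support}, so $w\in\Gamma$. By
Lemma~\ref{l:cells}(a), $\Gamma$ is a single $D$-orbit. This proves (b).
\end{proof}

\begin{rema}
As in \cite[Chapter~14]{BR1}, we have worked over $\CC$. Algebraic closedness served only to
ensure that $Z_0$ acts on $E_\psi$ by scalars, and hence that the fixed points are rational.
The proof therefore applies over any field of characteristic zero over which $V$ is defined,
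since such a field splits $W$ by the theorem of Benard and Bessis \cite{Ben,Bes}.
\end{rema}

\end{document}
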